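\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\DD}{\mathfrak D}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cocone}{cocone}

\begin{document}

\title{Dieudonn\'e modules of flat cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

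\begin{abstract}
Let $f:X\to\Spec(k)$ be a projective scheme, possibly singular, over a perfect field of characteristic $p$, and let $G/X$ be a finite flat commutative group scheme. We compute the Dieudonn\'e module of the algebraic group $R^if_*G$ from the prismatic $F$-gauge of $G$. This determines the group scheme itself, and not only its perfection or its formal completion. For smooth $X$ we deduce a flat duality theorem which retains the nonreduced structure. For $G$ of height one we obtain a formula in terms of differential forms, extending Oda's theorem to all degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations}
Let $k$ be a perfect field of characteristic $p>0$, and let $f:X\to\Spec(k)$ be either projective, or smooth and proper. Let $G/X$ be a finite locally free commutative group scheme killed by $p^e$. The fppf sheaves $R^if_*G$ are affine group schemes of finite type over $k$. This is due to Bragg--Olsson \cite[\S1]{BO1} in the projective case and to Madapusi--Mondal \cite[Theorem C]{MM} in the smooth case. These groups need not be finite or reduced, and one would like to know what they are. There are partial answers of three kinds.
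\begin{enumerate}
\item For $X$ smooth, Oda \cite{Oda} identified the Dieudonn\'e module of the finite group scheme $R^1f_*\mu_p$ with a subspace of $H^1_{\mathrm{dR}}(X/k)$.
\item The flat duality theorems of Artin--Milne \cite{AMi} and Milne \cite{Mi}, and the de Rham--Witt theory of Illusie--Raynaud \cite{IR} and Ekedahl \cite{Ek}, concern the \emph{perfections} of flat cohomology groups. The perfection does not see $\alpha_p$ or $\mu_p$.
\item Extending work of Artin--Mazur \cite{AMa}, Bragg--Olsson \cite[1.11, 1.13]{BO2} compute Dieudonn\'e modules of the \emph{formal completions} for smooth $X$. For $G=\mu_p$ their answer is $H^i(X,\mc O_X\to B_\infty\Omega^1_X)$. The completion does not see $\mathbf Z/p$. When $G$ has height $1$ they also place $R^if_*G$ in a long exact sequence \cite[1.3]{BO2}.
\end{enumerate}
We give one formula for the Dieudonn\'e module of the whole group scheme, for all $i$, $G$ and $X$ as above.

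\subsection*{Statement of the main result}

\begin{pg}\label{P:DM}
Let $W=W(k)$, with Frobenius $\sigma$, and let $\DD=W[F,V]$ be the Dieudonn\'e ring. For a unipotent commutative affine group scheme $U/k$ set $\bM(U)=\varinjlim_n\Hom(U,W_n)$, where $a\in W$ acts on $W_n$ through $\sigma^{1-n}(a)$. The functor $\bM$ is an exact anti-equivalence onto the $\DD$-modules on which $V$ is locally nilpotent \cite[V, \S1, 4.3]{DG}. The covariant Dieudonn\'e module is
$$
\DM(U):=\Hom_W(\bM(U),W[1/p]/W),
$$
with $F$ and $V$ the transposes of $V$ and $F$. It is pseudocompact, that is, an inverse limit of $W$-modules of finite length.

For a finite $p$-group scheme $T$ of multiplicative type set $\DM(T):=\bM(T^*)$, where $T^*$ is the Cartier dual, and let $\bM(T)$ be the dual of $\DM(T)$. A commutative algebraic group killed by a power of $p$ is canonically a product $U\times T$, and we extend $\bM$ and $\DM$ additively. Either $\bM$, or $\DM$ with its topology, determines the group.
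\end{pg}

\begin{pg}\label{P:M}
We use the conventions of Mondal--Olsson \cite{MO}. Thus $\mc M(G^*)$ is a perfect $F$-gauge on $X$ with Hodge--Tate weights in $[0,1]$, and $\mc M(G^*)\{1\}$ corresponds to $G$ under the equivalence of \cite[Theorem A]{MM}. By \cite[Theorem B]{MM}, for every $k$-algebra $R$ we have
\begin{equation}\label{E:MM}
R\Gamma(X_R,G)\simeq R\Gamma(X_R^\syn,\mc M(G^*)\{1\}).
\end{equation}
Let $M:=Rf_*\mc M(G^*)$, an $F$-gauge over $k$. It consists of complexes of $W$-modules $M^j$, maps $u:M^j\to M^{j+1}$ and $t:M^{j+1}\to M^j$ with $ut=tu=p$, and a $\sigma$-linear isomorphism $\varphi:M^\infty\to M^{-\infty}$ between the colimits along $u$ and along $t$. We will see that $M^{-\infty}=M^0$. Write $\varphi_j:M^j\to M^0$ for the map induced by $\varphi$, so that $\varphi_jt=p\varphi_{j+1}$.
\end{pg}

\begin{pg}\label{P:D}
Define
$$
\bD(M):=\cocone\Big(\prod_{n\geq1}M^1\longrightarrow\prod_{n\geq1}M^0\Big),
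\qquad (x_n)\mapsto(tx_n-\varphi_1x_{n+1}),
$$
with $a\in W$ acting on the $n$-th factors through $\sigma^{1-n}(a)$. Let $V$ act on both terms by the shift $(x_1,x_2,\dots)\mapsto(x_2,x_3,\dots)$. Let $F$ act on the first and second terms by
$$
F(x_1,x_2,\dots)=(u\varphi_1x_1,\,px_1,\,px_2,\dots),\qquad
F(y_1,y_2,\dots)=(0,\,py_1,\,py_2,\dots).
$$
These formulas are to be read on a model of $M$ as in \ref{P:models}. Keeping only $x_1,\dots,x_m$ and $y_1,\dots,y_{m-1}$ gives a quotient $\bD_m(M)$ of $\bD(M)$.
\end{pg}

\begin{thm}\label{T:main}
For every $i$ there is an isomorphism of topological Dieudonn\'e modules, functorial in $(X,G)$,
$$
\DM(R^if_*G)\simeq H^i(\bD(M))=\varprojlim_mH^i(\bD_m(M)).
$$
\end{thm}

In particular, $R^if_*G$ is smooth if and only if the shift is surjective on $H^i(\bD(M))$. For smooth $X$ the theorem has two further forms.

\subsection{Duality}\label{P:E}
Let $X$ be smooth and proper of pure dimension $d$, and let $N:=Rf_*\mc M(G)$. Then $N^{d+1}=N^\infty$, so $\varphi^{-1}$ defines a $\sigma^{-1}$-linear map $\psi:N^d\to N^{-\infty}\to N^{d+1}$. Define a complex of $W[F]$-modules
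$$
\bE(N):=\cone\big(W[F]\otimes_WN^d\longrightarrow W[F]\otimes_WN^{d+1}\big),
\qquad 1\otimes z\mapsto1\otimes uz-F\otimes\psi z.
$$
On both terms set $V(F^n\otimes y)=pF^{n-1}\otimes y$ for $n\geq1$. Set $V(1\otimes z)=0$ for $z\in N^d$ and $V(1\otimes y)=1\otimes\psi(ty)$ for $y\in N^{d+1}$.

\begin{thm}\label{T:dual}
There is a natural isomorphism of Dieudonn\'e modules
$$
\bM(R^if_*G)\simeq H^{2d-i}(\bE(N)).
$$
\end{thm}

The cocone of $V-1$ on $\bD(M)$ is $R\Gamma(X,G)$, and the cocone of $F-1$ on $\bE(N)$ is $R\Gamma(X^\syn,\mc M(G)\{d\})$. These are the complexes paired in the usual flat duality, where one must pass to perfections. Theorem \ref{T:dual} requires no such passage.

\subsection{Group schemes of height $1$}
Let $X$ be smooth and proper, and let $G$ have height $\leq1$, with Lie algebra $\mc E$ and $p$-th power map $\rho:F_X^*\mc E\to\mc E$. The Cartier operator and $\rho$ give the two maps of the Hoobler sequence,
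$$
C,\rho:\mc E\otimes F_{X*}Z\Omega^1_X\longrightarrow\mc E\otimes\Omega^1_X .
$$
Set
$$
Z_m(\mc E,\rho):=\{(b_1,\dots,b_m)\in(\mc E\otimes F_{X*}Z\Omega^1_X)^m\ :\ Cb_n=\rho b_{n+1}\text{ for }n<m\}.
$$

\begin{thm}\label{T:height1}
There is a natural isomorphism
$$
\DM(R^if_*G)\simeq\varprojlim_mH^i\Big(X,\ \mc E\otimes F_{X*}\mc O_X\xrightarrow{(d,0,\dots,0)}Z_m(\mc E,\rho)\Big),
$$
where $a\in k$ acts on $b_n$ through $a^{p^{1-n}}$. The operator $V$ is zero on the first term and is the shift on the second. The operator $F$ is zero on the second term, and on the first term $F_X^*\mc E$ it is $s\mapsto\rho(s)\otimes1$.
\end{thm}

For $G=\mu_p$ the sheaf $Z_m(\mc E,\rho)$ is Illusie's $Z_m\Omega^1_X$. Hence, up to a Frobenius twist of the scalars,
$$
\DM(R^if_*\mu_p)\simeq\varprojlim_mH^i(X,\mc O_X\to Z_m\Omega^1_X).
$$
For $i=1$ the right side is Oda's subspace. The formula in (3) has a direct limit over the sheaves $B_m\Omega^1_X$ in place of this inverse limit.

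\begin{rem}
The proof replaces crystalline period rings by Witt vectors. That device, and the complex $Z(P,-)$ below, come from the theory of displays of Zink \cite{Z} and Lau \cite{L}. Gardner--Madapusi \cite{GM} use a related comparison with $F$-zips to prove representability. The additional step here is to apply Dieudonn\'e theory to the resulting complex of Witt group schemes, by means of a bimodule resolution of $\bM(\bW)$. This resolution also restores the multiplicative part, which Witt vectors miss.

The results are limited to a perfect ground field, and we do not obtain a version in families. Representability and \eqref{E:MM} are inputs and are not reproved.
\end{rem}

\subsection*{Prerequisites}
We use the formalism of $F$-gauges from \cite{Bh}, its extension to singular schemes in \cite[\S6]{GM}, and the quasisyntomic site of \cite[\S4]{BMS}.

\section{The $F$-gauge $M$}

\begin{lem}\label{L:M}
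(i) The complexes $M^j$ are uniformly bounded above, and their cohomology is killed by $p^e$.

(ii) The map $t:M^{j+1}\to M^j$ is an isomorphism for $j<0$. For $j=0,1$ each cohomology group of its cone has finite length.

(iii) For a quasiregular semiperfect $k$-algebra $R$ we have, functorially in $R$,
$$
R\Gamma(X_R,G)\simeq R\Gamma(R^\syn,M\{1\}).
$$
\end{lem}

\begin{proof}
We use three facts from \cite[\S6]{GM}. The functor $(-)^{\mc N}$ preserves derived fiber products. It takes quasisyntomic covers to flat covers. For $S$ semiperfect, $S^{\mc N}$ is the Rees stack of the Nygaard filtration on the derived crystalline cohomology of $S$, and so is affine over $k^{\mc N}$.

Let $\Spec(B)\subset X$ be an affine open, and choose a surjection $B_0\to B$ from a polynomial ring in finitely many variables. The ring $B\otimes_{B_0}B_{0,\mathrm{perf}}$ is semiperfect, so $B^{\mc N}\to B_0^{\mc N}$ is affine. The map $B_0^{\mc N}\to k^{\mc N}$ has finite cohomological dimension. Since $X$ has a finite affine cover, pushforward along $X^{\mc N}\to k^{\mc N}$ has finite cohomological dimension and commutes with base change. Together with \eqref{E:MM} this gives (iii). It also gives (i), because $p^e$ is zero on $\mc M(G^*)$.

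For (ii), let $\mc E_0$ and $\mc E_1$ be the Hodge--Tate graded pieces of $\mc M(G^*)$, which are perfect complexes on $X$. Over a semiperfect $X$-scheme $\Spec(S)$, the sum of the cones of $t$ is a perfect graded module over the associated graded ring of the Nygaard filtration. This ring is nonnegatively graded. Its degree $0$ part is $S$, and its degree $1$ part $\mathrm{gr}^1$ is an extension of $\mathbf L_{S/k}[-1]$ by $S$. The reduction of the module to $S$ is $\mc E_0\oplus\mc E_1$, in degrees $0$ and $1$.

It follows that the module vanishes in negative degrees, equals $\mc E_0$ in degree $0$, and is an extension of $\mc E_1$ by $\mc E_0\otimes\mathrm{gr}^1$ in degree $1$. Now apply flat descent, including descent for the cotangent complex \cite[3.1]{BMS}. The cones in (ii) vanish for $j<0$, and for $j=0,1$ they are built from
$$
R\Gamma(X,\mc E_0),\qquad R\Gamma(X,\mc E_1),\qquad R\Gamma(X,\mc E_0\otimes\mathbf L_{X/k})[-1].
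$$
Each of these is finite dimensional in every degree, since $X$ is proper.
\end{proof}

\begin{lem}\label{L:Fitting}
There is a $\varphi_0$-stable decomposition $H^i(M^0)=H^i_\ur\oplus H^i_\nil$, where $H^i_\ur$ has finite length, $\varphi_0$ is bijective on $H^i_\ur$, and $\varphi_0$ is nilpotent on $H^i_\nil$.
\end{lem}

\begin{proof}
Work modulo the Serre subcategory of modules of finite length. There $t:H^i(M^1)\to H^i(M^0)$ is invertible and $\varphi_0=p\varphi_1t^{-1}$, so $\varphi_0^e=0$. Hence $\varphi_0^e$ has image of finite length. For $n$ large, the image and kernel of $\varphi_0^n$ give the decomposition.
\end{proof}

\begin{pg}\label{P:models}
Let $A=W[u,t]/(ut-p)$, with $u$ of weight $1$ and $t$ of weight $-1$. A \emph{model} of $M$ is a complex $P$ of graded $A$-modules, with $t:P^{j+1}\to P^j$ bijective for $j<0$, together with a $\sigma$-linear chain map $\varphi:P^\infty\to P^0$, representing $M$. No completions are needed, by \ref{L:M} (i). We call $P$ \emph{free} if it is bounded above and its terms are free on generators of weights $\geq0$.

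Free models exist. Attaching generators from the top degree down gives a map $P\to M$ which is a quasi-isomorphism in weights $\geq0$, and hence in all weights by \ref{L:M} (ii). Since $P^\infty$ is a bounded above complex of free $W$-modules, $\varphi$ is represented by a chain map.

A morphism of $F$-gauges from a free model $P$ to a model $P'$ is given by a chain map $g$ and a homotopy between $\varphi g$ and $g\varphi$. The homotopy makes the mapping cylinder of $g$ into a model, and the maps $P\to\mathrm{Cyl}(g)\leftarrow P'$ commute strictly with $\varphi$. So to check that a construction is functorial and independent of the model, it suffices to check compatibility with such strict maps. This will be evident for all constructions below.
\end{pg}

\section{Comparison with Witt vectors}

Fix a free model $P$ of $M$.

\begin{pg}\label{P:Z}
The map $t$ identifies $P^1$ with a subcomplex of $P^0$ containing $pP^0$, and $u:P^0\to P^1$ becomes multiplication by $p$. In each cohomological degree we can write $P^0=T\oplus L$ and $P^1=pT\oplus L$. Here $T$ comes from the generators of weight $0$, and $L$ from those of positive weight.

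For a left $\DD$-module $E$, let $Q(P,E)$ be the quotient of $(P^1\otimes_WE)\oplus(P^0\otimes_W\sigma_*E)$ by the relations
$$
py\otimes e=y\otimes'Fe,\qquad x\otimes Ve=x\otimes'e\qquad(x\in P^1,\ y\in P^0),
$$
where $\otimes'$ refers to the second summand. Termwise, $Q(P,E)=(L\otimes E)\oplus(T\otimes\sigma_*E)$. There are two maps $Q(P,E)\to P^0\otimes_WE$:
\begin{align*}
\can(x\otimes e)&=x\otimes e, & \can(y\otimes'e)&=y\otimes Ve,\\
\varphi_1(x\otimes e)&=\varphi_1x\otimes Fe, & \varphi_1(y\otimes'e)&=\varphi_0y\otimes e.
\end{align*}
If $V$ is injective on $E$, then $\can$ identifies $Q(P,E)$ with $(L\otimes E)\oplus(T\otimes VE)$. Set
$$
Z(P,E):=\cocone\big(\can-\varphi_1:Q(P,E)\to P^0\otimes_WE\big).
$$
The terms of this complex are direct sums of copies of $E$, and its differentials are column-finite matrices over $\DD$. Thus $Z(P,-)$ is exact. Moreover, if $E$ is an object with a $\DD$-action in an abelian category $\mc A$, then $Z(P,E)$ makes sense as a complex in $\Ind(\mc A)$, compatibly with additive functors.
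\end{pg}

\begin{pg}
Let $\mathrm{Aff}$ be the abelian category of commutative affine $k$-group schemes with countably generated coordinate ring. The Witt group scheme $\bW$ is a unipotent object of $\mathrm{Aff}$ with a $\DD$-action. Define
$$
U^i:=H^i(Z(P,\bW))\in\Ind(\mathrm{Aff}),
$$
a filtered colimit of unipotent groups. Let $T^i$ be the finite group scheme of multiplicative type with $\DM(T^i)=H^i_\ur$ and $F=\varphi_0$. Explicitly, $T^i=\Lambda^i\otimes\mathbf Z_p(1)$, where $\Lambda^i$ is the Galois module $(H^i_\ur\otimes_WW(\bar k))^{\varphi=1}$.

Let $\mathrm{Shv}$ be the category of abelian sheaves on the quasisyntomic site of $k$. The quasiregular semiperfect algebras form a basis of this site.
\end{pg}

\begin{lem}\label{L:shv}
The functor $\Ind(\mathrm{Aff})\to\mathrm{Shv}$ is exact and fully faithful. It sends $R^if_*G$ to the sheaf associated to $R\mapsto H^i(X_R,G)$.
\end{lem}

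\begin{proof}
An object of $\mathrm{Aff}$ is a cofiltered limit of algebraic groups, which are local complete intersections, so it is quasisyntomic over $k$. An epimorphism in $\mathrm{Aff}$ is a torsor under its kernel, hence a quasisyntomic cover. So $\mathrm{Aff}\to\mathrm{Shv}$ is exact and fully faithful. Both properties extend to ind-objects, because sections over affine schemes commute with filtered colimits of sheaves.

For the second statement use the Leray spectral sequence. It suffices to show that, for an algebraic group $H\in\mathrm{Aff}$ and $a>0$, every class in $H^a_{\mathrm{fppf}}(R,H)$ dies on a quasisyntomic cover. For $a=1$ take the torsor itself. For $a\geq2$ embed $H$ in a smooth commutative group. The quotient is also smooth, so the class dies on an \'etale cover.
\end{proof}

\begin{prop}\label{P:TU}
The object $U^i$ is a unipotent algebraic group, and there is a canonical isomorphism $R^if_*G\simeq T^i\times U^i$.
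\end{prop}

\begin{proof}
Let $R$ be quasiregular semiperfect. Set $\mathbb A=A_{\mathrm{crys}}(R)$ and $\mc N^1=\ker(\mathbb A\to R)$. The ring $\mathbb A$ is $p$-torsion free, and $\varphi_1=\varphi/p$ maps $\mc N^1$ to $\mathbb A$ \cite[\S8.2]{BMS}. Pulling $P$ back to $R^{\mc N}$ means tensoring it with the Rees algebra of the Nygaard filtration. The weight $1$ part of the result is termwise $(L\otimes\mathbb A)\oplus(T\otimes\mc N^1)$. So \ref{L:M} (iii) gives
\begin{equation}\label{E:acrys}
R\Gamma(X_R,G)\simeq\cocone\Big(P^1\otimes\mathbb A+P^0\otimes\mc N^1\xrightarrow{\ 1-(\varphi_0\otimes\varphi)/p\ }P^0\otimes\mathbb A\Big).
\end{equation}

The Frobenius lift defines a $W$-algebra map $\delta:\mathbb A\to W(\mathbb A)$. Let $\pi:\mathbb A\to W(R)$ be its reduction, so that $\pi\varphi=F\pi$. The map $\pi$ is surjective, since $W(R^\flat)\to W(R)$ is surjective and factors through it. We claim that
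\begin{equation}\label{E:frame}
\pi(a)=V\pi(\varphi_1a)\qquad\text{for }a\in\mc N^1.
\end{equation}
Since $\mc N^1$ has divided powers, there is $\tilde a\in W(\mc N^1)$ with ghost components $(a,0,0,\dots)$ \cite[\S1.4]{Z}. Comparing ghost components shows that $\delta(a)=\tilde a+V\delta(\varphi_1a)$, and this reduces to \eqref{E:frame}.

Let $J=\ker(\pi)\subset\mc N^1$. By \eqref{E:frame} it is stable under $\varphi_1$, and $\pi$ maps the complex \eqref{E:acrys} onto $Z(P,W(R))$. The kernel of this map is
$$
K(R):=\cocone(1-\varphi_0\otimes\varphi_1:P^0\otimes J\to P^0\otimes J).
$$

We compute the cohomology sheaves of $K$. The map $VW(R)\to W(R)$, $Vw\mapsto Vw-w$, is bijective. Therefore
$$
\cocone(1-\varphi_1:J\to J)\simeq\cocone(1-\varphi_1:\mc N^1\to\mathbb A)=\mathbf Z_p(1)(R),
$$
and the reduction of this complex modulo $p^n$ is $R\Gamma(R,\mu_{p^n})$ \cite[7.17]{BMS}. Since $J$ is flat over $W$, we have $H^i(P^0\otimes J)=(H^i_\ur\oplus H^i_\nil)\otimes J$. The operator $1-\varphi_0\otimes\varphi_1$ is bijective on the second summand. After a finite extension of $k$, the first summand is $\Lambda^i\otimes J$ and the operator is $1\otimes(1-\varphi_1)$. So the operator is a surjection of sheaves with kernel $T^i$. Hence the $i$-th cohomology sheaf of $K$ is $T^i$.

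By \ref{L:shv} we get an exact sequence in $\Ind(\mathrm{Aff})$
$$
U^{i-1}\to T^i\to R^if_*G\to U^i\to T^{i+1}.
$$
The outer maps vanish, as they go from colimits of unipotent groups to groups of multiplicative type. So $U^i$ is the algebraic group $R^if_*G/T^i$. Its identity map factors through a unipotent group, so it is unipotent. The extension splits uniquely because $k$ is perfect \cite[IV, \S3, 1.1]{DG}.
\end{proof}

\section{The Dieudonn\'e module of $\bW$}

\begin{pg}
The module $\bM(\bW)$ is a $\DD$-bimodule, with right action given by precomposition. Let $g_n\in\bM(\bW)$ be the projection $\bW\to W_n$. It generates $\bM(W_n)=\DD/\DD V^n$, and
$$
Vg_{n+1}=g_n=g_{n+1}V,\qquad Fg_n=g_nF,\qquad g_na=\sigma^{n-1}(a)g_n .
$$
Sending $V^{1-n}$ to $g_n$ therefore gives an exact sequence of bimodules
\begin{equation}\label{E:bimod}
0\to V\DD\to\DD[V^{-1}]\to\bM(\bW)\to0.
\end{equation}
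The first two terms are free as left $W$-modules. A basis of $\DD[V^{-1}]$ is given by $b'_n=V^{1-n}$, $n\in\mathbf Z$. A basis of $V\DD$ is given by $b_n=VF^n$ for $n\geq0$ and $b_n=V^{1-n}$ for $n\leq0$. Since $\bM(\bW)$ is torsion, applying $\Hom_W(-,W)$ to \eqref{E:bimod} gives an exact sequence
\begin{equation}\label{E:I}
0\to I'\to I\to\DM(\bW)\to0,
\end{equation}
where $I=\Hom_W(V\DD,W)$ and $I'=\Hom_W(\DD[V^{-1}],W)$.

Let $\mathrm{PC}$ be the abelian category of pseudocompact Dieudonn\'e modules. The left actions in \eqref{E:bimod} make \eqref{E:I} a sequence in $\mathrm{PC}$, and we call this the \emph{outer} structure. The right actions give a commuting left action of $\DD$, the \emph{inner} structure. We use the inner structure to form $Z(P,-)$.
\end{pg}

\begin{pg}\label{P:coords}
Identify $I$ with $\prod_{n\in\mathbf Z}W$ by the coordinates $e_n=\sigma^{1-n}(e(b_n))$. Put $c_n=p$ for $n\geq1$ and $c_n=1$ for $n\leq0$. Then
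$$
Vb_n=b_nV=c_nb_{n-1},\qquad Fb_n=b_nF=(p/c_{n+1})\,b_{n+1}.
$$
So the two structures are as follows.
$$
\begin{array}{c|ccc}
 & (ae)_n & (Fe)_n & (Ve)_n\\ \hline
\text{inner} & ae_n & (p/c_{n+1})\,\sigma(e_{n+1}) & c_n\,\sigma^{-1}(e_{n-1})\\
\text{outer} & \sigma^{1-n}(a)e_n & c_n\,e_{n-1} & (p/c_{n+1})\,e_{n+1}
\end{array}
$$
The same table describes $I'$, using the basis $b'_n$ and taking every $c_n$ equal to $1$.
\end{pg}

\begin{prop}\label{P:ZI}
There is a canonical isomorphism $H^i(Z(P,I))\simeq\DM(R^if_*G)$ in $\Ind(\mathrm{PC})$.
\end{prop}

\begin{proof}
The inner $V$ is bijective on $I'$, so $Z(P,I')$ is the cocone of $1-\varphi_0\otimes V^{-1}$ on $P^0\otimes I'$. Since $I'$ is flat over $W$, we have $H^i(P^0\otimes I')=(H^i_\ur\oplus H^i_\nil)\otimes I'$. The operator is invertible on the second summand. On the first summand, which is $\prod_{\mathbf Z}H^i_\ur$, it is $(x_n)\mapsto(x_n-\varphi_0x_{n+1})$. This map is surjective, and $(x_n)\mapsto x_1$ identifies its kernel with $H^i_\ur$, carrying the outer $F$ to $\varphi_0$. Thus $H^i(Z(P,I'))=\DM(T^i)$.

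Since $\DM$ is exact on unipotent groups, $H^i(Z(P,\DM(\bW)))=\DM(U^i)$. So \eqref{E:I} gives an exact sequence
$$
\DM(U^{i-1})\to\DM(T^i)\to H^i(Z(P,I))\to\DM(U^i)\to\DM(T^{i+1}).
$$
The operator $F$ is bijective on each $\DM(T^j)$. It is nilpotent on each $\DM(U^j)$, because $U^j$ is unipotent of finite type. Hence the outer maps vanish, and the kernel of a large power of $F$ splits the resulting extension. Now apply \ref{P:TU}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\begin{pg}
By \ref{P:coords}, the image of the inner $V$ on $I$ consists of those $e$ with $e_n\in pW$ for all $n\geq1$. Hence $Z(P,I)$ is a subcomplex of
$$
\widehat Z:=\cocone\Big(\prod_{n\leq0}P^0\times\prod_{n\geq1}P^1\xrightarrow{\ \partial\ }\prod_{n\in\mathbf Z}P^0\Big),
\qquad
(\partial x)_n=\begin{cases}x_n-\varphi_1x_{n+1},&n\geq0,\\ x_n-\varphi_0x_{n+1},&n<0.\end{cases}
$$
It consists of the families whose entries lie in a finitely generated submodule.
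\end{pg}

\begin{lem}\label{L:prod}
The inclusion $Z(P,I)\to\widehat Z$ is a quasi-isomorphism of complexes of abstract modules.
\end{lem}

\begin{proof}
For a set $S$ and a $W$-module $H$, put $\Pi_S(H)=H^S/(H\otimes_WW^S)$. This is an exact functor of $H$ which kills finitely generated modules. The quotient $\widehat Z/Z(P,I)$ is the cocone of a map which on cohomology is
$$
\Pi_{\leq0}H^i(M^0)\oplus\Pi_{\geq1}H^i(M^1)\longrightarrow\Pi_{\mathbf Z}H^i(M^0).
$$
This map is the difference of $(1,t)$ and a map built from $\varphi_0$ and $\varphi_1$. By \ref{L:M} (ii), the map $(1,t)$ is bijective, and $t$ identifies the source with $\Pi_{\leq0}H^i(M^1)\oplus\Pi_{\geq1}H^i(M^2)$. Since $\varphi_jt=p\varphi_{j+1}$, the map built from $\varphi_0$ and $\varphi_1$ is $p$ times an additive map. All these groups are killed by $p^e$, so the difference is bijective.
\end{proof}

\begin{pg}
The projection onto the coordinates $n\geq1$ is a surjection $\widehat Z\to\bD(M)$. It commutes with the outer actions of $W$ and $V$. On its kernel $\partial$ is bijective, since one can solve successively for $x_0,x_{-1},\dots$. So the projection is a quasi-isomorphism.

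It has a section, whose image consists of the $x$ with $(\partial x)_n=0$ for $n\leq0$ and the $y$ with $y_n=0$ for $n\leq0$. This image is stable under the outer $F$. On it we have $x_0=\varphi_1x_1$, so $(Fx)_1=px_0=u\varphi_1x_1$ and $(Fy)_1=0$. Thus $F$ acts by the formulas of \ref{P:D}. Combining this with \ref{P:ZI} and \ref{L:prod}, we obtain an isomorphism of Dieudonn\'e modules
\begin{equation}\label{E:iso}
\DM(R^if_*G)\simeq H^i(\bD(M)).
\end{equation}
It is functorial by \ref{P:models}.
\end{pg}

\begin{pg}\label{P:top}
It remains to compare topologies. The cocone of the projection $\bD_m(M)\to M^1$ onto $x_m$ is an iterated extension of cocones of $t:M^1\to M^0$. So, modulo modules of finite length, this projection identifies $H^i(\bD_m(M))$ with $H^i(M^1)$. The transition maps become $t^{-1}\varphi_1=p\,t^{-1}\varphi_2t^{-1}$. Consequently $H^i(\bD_{m+e}(M))\to H^i(\bD_m(M))$ has image of finite length. The Mittag-Leffler condition therefore holds, and $H^i(\bD(M))=\varprojlim_mH^i(\bD_m(M))$.

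The map $Z(P,I)\to\bD_m(M)$ is continuous on each summand $I$, and takes it into a finitely generated submodule. By \ref{P:ZI}, the map $\DM(R^if_*G)\to H^i(\bD_m(M))$ then has open kernel. These kernels decrease with $m$ and have zero intersection by \eqref{E:iso}. In a pseudocompact module such a sequence is a basis of neighborhoods of zero. This completes the proof of \ref{T:main}. \qed
\end{pg}

\section{Proof of Theorem \ref{T:dual}}

Let $X$ be smooth and proper of pure dimension $d$, and let $\mc V$ be a perfect $F$-gauge on $X$. Then $Rf_*\mc V$ is perfect, and its reduction modulo $(u,t)$ is the cohomology of the graded Higgs complex attached to $\mc V$ \cite[Chapters 2--4]{Bh}. In particular, $M$ and $N$ have Hodge--Tate weights in $[0,d+1]$.

\begin{lem}\label{L:PD}
There is a canonical isomorphism $M^\vee\simeq N\{d+1\}[2d-1]$.
\end{lem}

\begin{proof}
Poincar\'e duality with constant coefficients (\cite{T}, \cite[\S4.5]{Bh}) provides a trace $Rf_*\mc O\{d\}[2d]\to\mc O$ which induces Serre duality on Hodge cohomology. It defines a map $Rf_*(\mc V^\vee)\{d\}[2d]\to(Rf_*\mc V)^\vee$.

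By the graded Nakayama lemma, we may check that this map is an isomorphism modulo $(u,t)$. A perfect graded Higgs complex has a finite filtration whose quotients lie in a single weight, and so have zero Higgs field. For such a quotient the assertion is Serre duality.

Finally, compatibility with Cartier duality \cite[Theorem A]{MM} gives $\mc M(G^*)^\vee\simeq\mc M(G)\{1\}[-1]$.
\end{proof}

\begin{pg}
Choose a free model $P$ of $M$ which is bounded and of finite rank, and write $(-)^*$ for $\Hom_W(-,W)$. For a $\sigma$-linear map $\phi$ put $\phi^*\lambda=\sigma^{-1}\lambda\phi$. The pairing $\langle F^{n-1}\otimes\lambda,x\rangle=\sigma^{n-1}(\lambda(x_n))$ identifies $\bD(M)$ with the $W$-dual of
$$
\bD^\sharp:=\cone\big(W[F]\otimes(P^0)^*\to W[F]\otimes(P^1)^*\big),\qquad
1\otimes\lambda\mapsto1\otimes t^*\lambda-F\otimes\varphi_1^*\lambda .
$$
This complex has torsion cohomology and is the union of the duals of the $\bD_m(M)$. So \ref{T:main} gives
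\begin{equation}\label{E:contra}
\bM(R^if_*G)\simeq H^{1-i}(\bD^\sharp).
\end{equation}
Here $V$ is the transpose of the operator $F$ of \ref{P:D}. Explicitly, $V(F^n\otimes\lambda)=pF^{n-1}\otimes\lambda$ for $n\geq1$, while $V(1\otimes\lambda)$ is $0$ on the first term and $1\otimes\varphi_1^*u^*\lambda$ on the second.
\end{pg}

\begin{pg}
Let $\check P=\Hom_A(P,A)$, so that $\check P^0=(P^\infty)^*$ and $\check P^{-\infty}=(P^0)^*$. Let $\tau:\check P^{-1}\to(P^0)^*$ and $r:\check P^0\to(P^1)^*$ be the natural maps. Then $\varphi_1^*=r\varphi^*$ and $\tau t=u^*r$. The sequence
\begin{equation}\label{E:square}
0\to\check P^{-1}\xrightarrow{(u,\tau)}\check P^0\oplus(P^0)^*\xrightarrow{r-t^*}(P^1)^*\to0
\end{equation}
is exact. Indeed, for a generator of weight $0$ we have $(u,\tau,r,t^*)=(p,1,1,p)$, and for a generator of weight $j\geq1$ we have $(u,\tau,r,t^*)=(1,p^{j-1},p^{j-1},1)$.

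By \ref{L:PD}, the complex $\bE(N)[2d-1]$ is the cone of
$$
W[F]\otimes\check P^{-1}\to W[F]\otimes\check P^0,\qquad 1\otimes z\mapsto1\otimes uz-F\otimes\psi z,
$$
with $\psi=\varphi^*\tau$. By the identities above, $(\tau,r)$ defines a map $\bE(N)[2d-1]\to\bD^\sharp$ commuting with $F$ and $V$.

Let $\Phi:W[F]\otimes(P^0)^*\to W[F]\otimes\check P^0$ be the $W[F]$-linear map sending $1\otimes\lambda$ to $F\otimes\varphi^*\lambda$. The cone of $(\tau,r)$ is the total complex of the sequence with maps
$$
z\mapsto(uz-\Phi\tau z,\ \tau z),\qquad(y,\lambda)\mapsto r(y+\Phi\lambda)-t^*\lambda .
$$
The automorphism $(y,\lambda)\mapsto(y+\Phi\lambda,\lambda)$ of the middle term identifies this sequence with the tensor product of \eqref{E:square} with $W[F]$. So $(\tau,r)$ is a quasi-isomorphism, and \eqref{E:contra} becomes $\bM(R^if_*G)\simeq H^{2d-i}(\bE(N))$. \qed
\end{pg}

\section{Proof of Theorem \ref{T:height1}}

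\begin{pg}
Write $\Omega^\bullet_{\mc E}$ for the complex $\mc E\otimes F_{X*}\Omega^\bullet_X$. Mondal--Olsson \cite[Theorem 1.4 and \S7]{MO} show that $M^j=R\Gamma(X,\mc K^j)$, where $\mc K^j$ is the fiber product of
$$
\Omega^{\geq j}_{\mc E}\xrightarrow{\ \rho\ }\mc E\otimes\Omega^j_X[-j]\xleftarrow{\ C\ }\tau_{\leq j}\Omega^\bullet_{\mc E}.
$$
Since $C$ is surjective, the strict fiber product computes the derived one. The map $t$ is the inclusion on the first factor and zero on the second, while $u$ is zero on the first factor and the inclusion on the second. Both colimits are $\Omega^\bullet_{\mc E}$, and $\varphi$ is the identity. Taking \v Cech complexes for a finite affine cover gives a model of $M$.

Explicitly, $\mc K^0=\Omega^\bullet_{\mc E}$. The complex $\mc K^1$ has the same terms as $\mc K^0$, except in degree $1$, where its term is
$$
\{(a,b)\in\Omega^1_{\mc E}\times(\mc E\otimes F_{X*}Z\Omega^1_X)\ :\ \rho a=Cb\}.
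$$
The two maps $\mc K^1\to\mc K^0$ are
$$
\begin{array}{c|ccc}
 & \text{degree }0 & \text{degree }1 & \text{degree}\geq2\\ \hline
t & 0 & (a,b)\mapsto a & \mathrm{id}\\
\varphi_1 & \mathrm{id} & (a,b)\mapsto b & 0
\end{array}
$$
The map $u:\mc K^0\to\mc K^1$ is $s\mapsto\rho(s)\otimes1$ in degree $0$ and vanishes in other degrees.
\end{pg}

\begin{pg}
The table and the surjectivity of $C$ show that
$$
(\mc K^1)^m\to(\mc K^0)^{m-1},\qquad(x_n)\mapsto(tx_n-\varphi_1x_{n+1}),
$$
is surjective in each degree. So $\bD_m(M)=R\Gamma(X,\mc K_m)$, where $\mc K_m$ is the kernel. In degree $0$ this kernel is $\Omega^0_{\mc E}$, placed in the first coordinate. In degree $j\geq2$ it is $\Omega^j_{\mc E}$, placed in the last coordinate. In degree $1$ it is defined by $a_n=b_{n+1}$ for $n<m$. Writing $b_{m+1}=a_m$, its degree $1$ term consists of the tuples $(b_1,\dots,b_{m+1})$ with $b_1,\dots,b_m$ closed and $Cb_n=\rho b_{n+1}$ for $n\leq m$.

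Requiring $b_{m+1}$ to be closed as well defines a subcomplex
$$
\big(\Omega^0_{\mc E}\xrightarrow{(d,0,\dots,0)}Z_{m+1}(\mc E,\rho)\big)\subset\mc K_m .
$$
The transition map $\mc K_{m+1}\to\mc K_m$ factors through this subcomplex, so the two inverse systems are pro-isomorphic. The isomorphism in \ref{T:height1} now follows from \ref{T:main}. The formulas for $F$ and $V$ follow from \ref{P:D}, since $p$ is zero on this model. \qed
\end{pg}

\end{document}
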